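\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Vb}{\overline{V}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\red}{red}

\begin{document}
\title[Optimal bounds for reductions of crystalline families]{Optimal bounds for reductions of families of crystalline Galois representations}
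\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K_f$ be the unramified extension of $\Q_p$ of degree $f$. Dousmanis placed the induced two-dimensional crystalline representations of $G_{K_f}$ in $f$-parameter families. He proved that the mod $p$ reduction is constant when all parameters have valuation greater than $\lfloor (k-1)/(p-1)\rfloor$, where $k$ is the largest weight. We give a new explicit bound for each parameter. For every prime and all regular weights, we prove that it is both sufficient and necessary, up to an error which is always $O(1+\log k)$ and is bounded outside a set of weights of arbitrarily small density. For non-resonant weights there is no error. In general the error is unbounded.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $p$ be a prime and let $v$ be the valuation of $\bar\Q_p$ with $v(p)=1$. A newform of weight $k+1\geq2$ and level prime to $p$ gives rise to a two-dimensional crystalline representation of $G_{\Q_p}$, whose reduction governs the weight in Serre's conjecture. In the non-ordinary case this representation depends, up to twist, only on $k$ and on the trace $a_p$ of Frobenius. Berger, Li and Zhu \cite{BLZ} showed that its semisimplified reduction is the same as for $a_p=0$ once $v(a_p)>\lfloor (k-1)/(p-1)\rfloor$. Bergdall and Levin \cite{BL} obtained the bound $\lfloor k/p\rfloor$, and Arsovski \cite{Ars} obtained $\lfloor k/(p+1)\rfloor+\lfloor\log_pk\rfloor$ for $p>3$ and $p+1\nmid k$. The constant $1/(p+1)$ was suggested by computations of Gouv\^ea \cite{Gou}. Liu, Truong, Xiao and Zhao \cite{LTXZ} proved the corresponding slope bound for lifts of sufficiently generic reducible representations.

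Hilbert modular forms lead to the same question over the unramified extension $K_f$ of degree $f$, where $a_p$ is replaced by $f$ parameters $\alpha_j$ and $k$ by $f$ weights $k_j$. Dousmanis \cite[Theorems 1.5 and 1.7]{Dou} proved constancy of the reduction when $v(\alpha_j)>\lfloor(\max_ik_i-1)/(p-1)\rfloor$ for all $j$. For odd $p$, Guzman \cite{Guz1} gave a bound which depends on the embedding and is at least $\lfloor (k_j-1)/(p-2)\rfloor$. He treated some weights below $2p$ more closely in \cite{Guz2}. We know of no earlier necessary condition for $f>1$ and large weights.

In this article we determine how large the valuations have to be. The answer for $\alpha_j$ involves all the weights and the type of the family. Its main term is a piecewise linear function of the weights, which is $k/(p+1)$ when $f=1$. Its second term is the valuation of a binomial coefficient. To prove sufficiency, we make an explicit Kisin module integral on an annulus. To prove necessity, we show that constancy of the reduction forces an extension class to be integral up to a controlled factor. We then bound the divisibility of that class by means of Kisin's connection.

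\subsection{Preliminaries and statement of results}

We write $K=K_f$. The coefficient field $E\supset K$ is finite over $\Q_p$ and is enlarged when needed. Its ring of integers is $\cO_E$, with maximal ideal $\fm_E$ and residue field $k_E$. We write $\Vb$ for the \emph{semisimplified} reduction of a representation $V$. As in \cite{Dou}, a filtered $\varphi$-module over $E\otimes K$ is a sum of $E$-spaces $\D_j$, with $j\in\Z/f\Z$, and $\varphi$ maps $\D_j$ to $\D_{j-1}$. We fix weights $k_j\geq1$ and put $k=\max_jk_j$.

\begin{definition}\label{family}
Fix matrices $W_j\in\mathrm{GL}_2(\cO_E)$, each diagonal or antidiagonal, and not all diagonal. Put $\epsilon_j=1$ if $W_j$ is diagonal and $\epsilon_j=-1$ otherwise. For $\vec\alpha\in\cO_E^f$, define $\D(\vec\alpha)$ by $\D_j=E^2$ and
\[
\varphi|_{\D_j}=W_j\begin{pmatrix}p^{k_j}&0\\ \alpha_j&1\end{pmatrix},\qquad
\mathrm{Fil}^a\D_j=\begin{cases}\D_j&\text{if }a\leq0,\\ E\cdot(1,-\alpha_j)^{\mathrm t}&\text{if }1\leq a\leq k_j,\\ 0&\text{if }a>k_j.\end{cases}
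\]
The standard lattice is strongly divisible, so $\D(\vec\alpha)$ is weakly admissible \cite{Laf}. Let $V(\vec\alpha)=V_{\vec k}(\vec\alpha)$ be the crystalline representation with $\D_{\mathrm{cris}}(V(\vec\alpha))=\D(\vec\alpha)$. The family is \emph{induced} if $\prod\epsilon_j=-1$ and \emph{split} otherwise. For a split family we choose signs $\sigma_j$ with $\sigma_{j-1}=\epsilon_j\sigma_j$.
\end{definition}

The types $t_1$ and $t_2$ of \cite{Dou} have $\epsilon_j=1$ and $\epsilon_j=-1$ respectively. The types $t_3$ and $t_4$ take the above form after exchanging the basis vectors of $\D_j$. Thus for positive weights the families of \cite[Theorem 1.5]{Dou} are induced, and the non-ordinary families of \cite[Theorem 1.7]{Dou} are split. The reduction $\Vb(\vec0)$ is computed there.

\begin{notation}\label{bounds}
Let $\nu_j$ be the rational numbers determined by
\begin{equation}\label{nu}
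p\nu_j=k_j+\epsilon_j\nu_{j-1},\qquad\text{that is,}\qquad
\nu_j=\frac{k_j}{p}+\epsilon_j\frac{k_{j-1}}{p^2}+\epsilon_j\epsilon_{j-1}\frac{k_{j-2}}{p^3}+\cdots.
\end{equation}
Put $n_j=\lfloor|\nu_j|\rfloor$, $e_j=\epsilon_{j+1}\sgn\nu_j$ and $h_j=-e_jk_{j+1}$, where $\sgn0=1$. If $\nu_{j+1}\geq0$, the integer
\[
\kappa_{j+1}=k_{j+1}+e_jn_j-pn_{j+1}=p(\nu_{j+1}-n_{j+1})-e_j(|\nu_j|-n_j)
\]
lies in $[0,p]$, and
\begin{equation}\label{hn}
h_j-n_j=-e_j(\kappa_{j+1}+pn_{j+1}).
\end{equation}
In that case $h_j<0$ or $h_j\geq n_j$, so the number $b_j=p^{-n_j}\binom{h_j}{n_j}$ is nonzero.

If $\nu_i<0$, put $\theta_i=c_i=0$. If $\nu_i\geq0$, let $i^*\geq i$ be the least integer with $\nu_{i^*+1}\geq0$, and put
\[
\theta_i=k_{i+1}+\cdots+k_{i^*}+|\nu_{i^*}|,\qquad
c_i=\lfloor\theta_i\rfloor-v\binom{h_{i^*}}{n_{i^*}}.
\]
Finally, the \emph{defect} of the weights is
\[
\delta=\max_j\ \max_{d\in\Z}\Bigl(\min\{v(n_j+d),\log_pk\}-\frac{|d|}{10}\Bigr).
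\]
\end{notation}

All the $\nu_j$ are positive when $k\leq(p-1)\min_jk_j$. The bounds are then simply
\[
\theta_j=\nu_j,\qquad c_j=\lfloor\nu_j\rfloor-v\binom{-\epsilon_{j+1}k_{j+1}}{\lfloor\nu_j\rfloor}.
\]
In all cases $\theta_j\leq|\nu_j|<k/(p-1)$ and $0\leq\delta\leq\log_pk$. The weights with $\delta\geq x$ have upper density $O(fp^{-x})$ (Remark \ref{density}).

In the next two theorems $C$ is an absolute constant. It does not depend on $p$, on $f$, on the family or on the weights, and no hypothesis is made on $\Vb(\vec0)$.

\begin{theorem}\label{suff}
Let $\vec\alpha\in\fm_E^f$. If $v(\alpha_j)>\min\{\theta_j,\ c_j+C(1+\delta)\}$ for all $j$, then $\Vb(\vec\alpha)\simeq\Vb(\vec0)$.
\end{theorem}

For an induced family, let $c_i^{\mathrm{opt}}$ be the infimum of the $x\geq0$ such that $\Vb(\vec\alpha)\simeq\Vb(\vec0)$ for all $\vec\alpha\in\bar\Z_p^f$ with $v(\alpha_i)>x$ and $\alpha_j=0$ for $j\neq i$. No theorem of the above kind can have a nonnegative $i$-th bound below $c_i^{\mathrm{opt}}$, whatever it requires of the other parameters.

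\begin{theorem}\label{nec}
\begin{enumerate}
\item[(i)] For an induced family, $|c_i^{\mathrm{opt}}-c_i|\leq C(1+\delta)$ for all $i$.
\item[(ii)] For a split family, let $\sigma_i\neq\sigma_{i'}$ and $\nu_i,\nu_{i'}\geq0$. Suppose that $\vec\alpha\in\cO_E^f$ is supported on $\{i,i'\}$ and that $\Vb(t\vec\alpha)\simeq\Vb(\vec0)$ for all $t\in\bar\Z_p$. Then $v(\alpha_i\alpha_{i'})\geq c_i+c_{i'}-2C(1+\delta)$.
\end{enumerate}
\end{theorem}

Only products can be bounded in (ii), because replacing each $\alpha_j$ by $x^{\sigma_j}\alpha_j$ does not change $V(\vec\alpha)$. Next we give a condition under which the error term disappears.

\begin{definition}\label{nonres}
The weights are \emph{non-resonant} if, for every $j$, we have $\nu_j\geq0$, $\kappa_j\geq1$ and
\begin{equation}\label{nr}
v(n_j+d)+\max\{d,1\}<\tfrac12|pd-\kappa_j|
\end{equation}
for all integers $d\geq1$ and, when $\epsilon_j=1$, also for $-n_j<d\leq0$.
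\end{definition}

This condition does not bound the weights, and it fails only on a set of upper density $O(f/p)$. The case $d=1$ gives $\kappa_j\leq p-3$, so it requires $p\geq5$.

\begin{theorem}\label{exact}
Suppose that the weights are non-resonant. Let $\vec\alpha\in\cO_E^f$ satisfy $v(\alpha_j)\geq c_j$ for all $j$, and put $a_j=b_j\alpha_j\in\cO_E$.
\begin{enumerate}
\item[(i)] $\Vb_{\vec k}(\vec\alpha)\simeq\Vb_{\vec\kappa}(\vec a)\otimes\chi$, for a character $\chi$ independent of $\vec\alpha$.
\item[(ii)] For an induced family, $\Vb(\vec\alpha)\simeq\Vb(\vec0)$ if and only if $v(\alpha_j)>c_j$ for all $j$. In particular $c_j^{\mathrm{opt}}=c_j$.
\item[(iii)] For a split family, $\Vb(\vec\alpha)\simeq\Vb(\vec0)$ if and only if there is a sign $\sigma$ such that $v(\alpha_j)>c_j$ whenever $\sigma_j=\sigma$.
\end{enumerate}
\end{theorem}

One might hope that $c_i^{\mathrm{opt}}=c_i+O(1)$ for all weights. This is false: Proposition \ref{counter} gives weights with $\delta$ arbitrarily large and $c_0^{\mathrm{opt}}\geq c_0+\delta-4$. So the error term in Theorem \ref{nec} has the right order in $\delta$. We do not determine the exact value of $c_i^{\mathrm{opt}}$ for resonant weights.

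From now on, $x\gtrsim y$ and $y\lesssim x$ mean that $x\geq y-C'(1+\delta)$ for an absolute constant $C'$.

\section{Overview of the theory}

\subsection{\'Etale $\varphi$-modules and Kisin modules}

Let $K_\infty$ be obtained from $K$ by adjoining a compatible system of $p$-power roots of $-p$, and let $G_\infty$ be its absolute Galois group. The groups $G_\infty$ and $G_K$ have the same tame quotient. Hence they have the same semisimple mod $p$ representations.

Let $\varphi$ act $E$-linearly on Laurent series in $u$ by $\varphi(u)=u^p$. We put $z=u/p$ and $\partial=u\,d/du$. The \emph{annulus} $I$ is the set $v(u)\in I$, and the \emph{circle} $s$ is the set $v(u)=s$. Let $\cE$ be the field of Laurent series over $E$ whose coefficients are bounded and tend to $0$ at $-\infty$. Let $\cO_\cE$ be its ring of integers, and let $\cE^\dagger$ be the subfield of series converging on some annulus $(0,r]$.

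A $\varphi$-module has $f$ components. It is described by matrices $A_j$ giving $\varphi$ from component $j$ to component $j-1$. A change of basis $(S_j)$ replaces $A_j$ by $S_{j-1}^{-1}A_j\varphi(S_j)$. We use covariant functors throughout.

\begin{theorem}\label{theory}
\begin{enumerate}
\item[(i)] {\rm\cite{Fon}} There is an exact tensor equivalence between representations of $G_\infty$ on finitely generated $\cO_E$-modules and \'etale $\varphi$-modules over $\cO_\cE^f$.
\item[(ii)] {\rm\cite[\S1.2, 1.3.13, 2.1.5]{Kis06}} Let $V$ be crystalline, with $\D=\D_{\mathrm{cris}}(V)$ and $\mathrm{Fil}^0\D=\D$. There is a functorial $\varphi$-module $\cM$ on the open unit disc, whose linearized Frobenius is invertible away from $u=-p$. On the disc $v(u)>1/p$ it is
\[
\cM=\sum_a(u+p)^{-a}\cO\otimes\mathrm{Fil}^a\D,
\]
with Frobenius $\varphi\otimes\varphi$, where $\cO$ is the ring of analytic functions on that disc. It descends to $\cO_E[[u]][1/p]^f$, and the extension of this descent to $\cE^f$ is the \'etale $\varphi$-module of $V|_{G_\infty}$.
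\item[(iii)] {\rm\cite[Theorem 6.3.3]{Ked}} Extension of scalars from $\cE^\dagger$ to the Robba ring is fully faithful on \'etale $\varphi$-modules.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{glue}
Let $r\in(1/p,1)$ be rational. Choose a basis of $\cM$ on the annulus $[r,pr]$, and let $\tilde A_j$ be the resulting matrices of $\varphi$ on the circle $r$. Suppose that the $\tilde A_j^{\pm1}$ have bounded coefficients and that the $\tilde A_j$ define an \'etale $\varphi$-module over $(\cE^\dagger)^f$. Then its extension to $\cE^f$ is the $\varphi$-module of $V|_{G_\infty}$.
\end{lemma}

\begin{proof}
The matrices $\tilde A_j^{\pm1}$ converge on $(0,r]$. If $\mathbf m_j$ is the basis of component $j$, then $\varphi(\mathbf m_j)\tilde A_j^{-1}$ is a basis of component $j-1$ on $[r/p,r]$. It agrees with $\mathbf m_{j-1}$ on the circle $r$. By repeated gluing we obtain a basis on $(0,pr]$ with the same matrices. Now apply Theorem \ref{theory}(ii) and (iii).
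\end{proof}

\subsection{Traces on a disc with constant reduction}

Let $A$ be a finite local $E$-algebra and let $t\in A$ have integral image in the residue field. Definition \ref{family} gives a module $\D(t\vec\alpha)$ over $A$. It is a successive extension of weakly admissible modules. It therefore corresponds to a crystalline representation on a free $A$-module, compatibly with change of $A$.

Rozensztajn \cite{Roz} used deformation rings and quasi-affinoid geometry to study loci of constant reduction over $\Q_p$. The next proof is in that spirit.

\begin{proposition}\label{schwarz}
Let $\vec\alpha\in\cO_E^f$, and suppose that $\Vb(t\vec\alpha)\simeq\Vb(\vec0)$ for all $t\in\bar\Z_p$. Let $\rho$ be the representation over $E[t]/(t^3)$ attached to $\D(t\vec\alpha)$. Then $\mathrm{Tr}\,\rho$ takes values in $\cO_E[t]/(t^3)$.
\end{proposition}

\begin{proof}
Let $R$ be the framed crystalline deformation ring of $\Vb(\vec0)$ of our Hodge type. By \cite[2.5.5, 2.6.1, 2.6.2]{Kis08}, the points of $R[1/p]$ in finite $E$-algebras are the crystalline lifts of this type. Moreover $R[1/p]$ carries a filtered $\varphi$-module $\D_R$ which specializes to $\D_{\mathrm{cris}}$ at these points. The pairs consisting of a scalar $t$ and an isomorphism $\D_R\simeq\D(t\vec\alpha)$ form an affine scheme of finite type over $R[1/p]$. Its Berkovich analytification is closed in the product of an open polydisc and an affine space. Let $\mathcal Y$ be the part lying over the closed unit disc $\mathbf B$ in $t$. The map $\mathcal Y\to\mathbf B$ has no boundary. By the remarks before the proposition, any infinitesimal deformation of $t$ lifts to $\mathcal Y$. So this map is smooth, and hence open \cite[\S3.7]{Ber}.

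Let $t\in\bar\Z_p$. After a ramified extension of coefficients, $V(t\vec\alpha)$ has a lattice with semisimple reduction. The hypothesis therefore says that $\mathcal Y(\bar\Q_p)\to\mathbf B(\bar\Q_p)$ is surjective. This is a first-order statement in the language of valued fields with separated power series over $\cO_E$. Algebraically closed valued fields with this analytic structure eliminate quantifiers, by a theorem of Lipshitz and Robinson; see \cite[Theorem 4.5.15]{CL}. So the statement holds over every complete algebraically closed extension of $E$. Thus $\mathcal Y\to\mathbf B$ is surjective.

Since $\mathbf B$ is compact, some strictly affinoid domain $\mathcal U\subset\mathcal Y$ maps onto $\mathbf B$, and this map is faithfully flat. For $g\in G_K$, let $T_g\in\cO(\mathcal U)$ be the universal trace of $g$. Its value at a rigid point depends only on $t$. The space $\mathcal U\times_{\mathbf B}\mathcal U$ is reduced, so the two pullbacks of $T_g$ to it agree. By faithfully flat descent \cite[\S3]{BG}, $T_g\in E\langle t\rangle$. Its values are integral, so $T_g\in\cO_E\langle t\rangle$. Finally, the subscheme $t^3=0$ lifts to $\mathcal U$ after enlarging $E$. Hence $T_g\equiv\mathrm{Tr}\,\rho(g)\bmod t^3$.
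\end{proof}

\section{\'Etale $\varphi$-modules of rank one}\label{rankone}

Let $l_j$ be integers, not all zero, and let $\omega_j\in\cO_E^\times$. On $f$-tuples of Laurent series define
\[
\Phi(y)_{j-1}=\omega_j(u+p)^{l_j}\varphi(y_j),\qquad \Phi_0(y)_{j-1}=\omega_ju^{l_j}\varphi(y_j).
\]
Then $(\cO_\cE^f,\Phi)$ is the module of a crystalline character $\psi$ with labeled weights $-l_j$. Define rational numbers $\mu_j$ by $\mu_{j-1}=p\mu_j+l_j$. Either all of them are integers or none is. Put $B=3+\min_jv(\mu_j)$ in the first case and $B=0$ in the second.

The monomial $u^m$ in component $j$ is given the \emph{degree} $m-\mu_j$. Then $\Phi_0$ multiplies degrees by $p$. For a series in the monomials $x$, put
\begin{equation}\label{ws}
w_s\Bigl(\sum a_xx\Bigr)=\inf_x\bigl(v(a_x)+s\deg x\bigr).
\end{equation}
This is a concave function of $s$. For $s>0$ let $\cA_s$ be the space of tuples converging on the circle $s$, and let $\cA_0=\cE^f$. We write $\cA_{[s,ps]}=\cA_s\cap\cA_{ps}$ and $w_{[s,ps]}=\min\{w_s,w_{ps}\}$.

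\begin{lemma}\label{nontriv}
There is $g_0\in G_\infty$ with $v(\psi(g_0)-1)\leq B$.
\end{lemma}

\begin{proof}
If $\psi$ is trivial modulo $\fm_E$, then $\Phi_0$ has a nonzero fixed vector modulo $\fm_E$. Its lowest terms have degree $0$, so the $\mu_j$ are integers. This settles the second case.

In general, the finite subextensions of $K_\infty/K$ are the fields $K((-p)^{1/p^a})$, and these are not Galois when $p^a>2$. Hence $\psi(G_K)^2\subset\psi(G_\infty)$. By class field theory, the values of $\psi^2$ include $\exp(4p\sum_jl_j\tau_j(x))$ for all $x\in\cO_K$, where the $\tau_j$ are the embeddings of $K$. These embeddings are linearly independent modulo $p$. So one of the values differs from $1$ by an element of valuation $v(4p)+\min_jv(l_j)$. Finally $\min_jv(l_j)=\min_jv(\mu_j)$.
\end{proof}

The monomials of nonzero degree fall into chains $x,\Phi_0x,\Phi_0^2x,\dots$, up to units. Each chain has a first member, because the set of degrees is discrete. A series is \emph{reduced} if it involves only monomials of degree $0$ and first members of chains of negative degree. The next lemma is a form of Artin--Schreier reduction.

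\begin{lemma}\label{normal}
Let $0\leq s<1$.
\begin{enumerate}
\item[(i)] Each $\xi\in\cA_s$ is uniquely of the form $(\Phi-1)y+\red\xi$, where $\red\xi\in\cA_s$ is reduced and $y\in\cA_{[s,ps]}$ has no term of degree $0$. Moreover
\[
w_s(\xi)=\min\{w_{[s,ps]}(y),w_s(\red\xi)\}.
\]
\item[(ii)] If $\xi$ has no term of positive degree, this decomposition does not change when $s$ is decreased. If $\xi$ is a monomial of negative degree, then $w_0(\red\xi)=0$.
\item[(iii)] For all $y\in\cA_{[s,ps]}$, we have $w_{[s,ps]}(y)\geq w_s((\Phi-1)y)-B$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first prove (i) for $\Phi_0$, one chain at a time. On a chain of positive degree the solution is $y=-\sum_{a\geq0}\Phi_0^a\xi$. On a chain $x_a=\Phi_0^ax_0$ of negative degree, with $\xi=\sum\xi_ax_a$, it is
\[
y=\sum_a\Bigl(\sum_{a'>a}\xi_{a'}\Bigr)x_a,\qquad \red\xi=\Bigl(\sum_a\xi_a\Bigr)x_0.
\]
The stated valuations follow from these formulas. Since $w_s((\Phi-\Phi_0)y)\geq w_{ps}(y)+1-s$, part (i) for $\Phi$ follows by a geometric series. Every step preserves the absence of terms of positive degree. This and the congruence $\Phi\equiv\Phi_0\bmod p$ give (ii).

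For (iii), put $\xi=(\Phi-1)y$ and let $y^0$ be the part of $y$ of degree $0$. By (i) we may assume $y^0\neq0$, and we scale so that $w_0(y^0)=0$. By (i) and (ii),
\[
\red\xi=\red((\Phi-1)y^0)=(\Phi-1)y^1
\]
for some $y^1\in\cO_\cE^f$ whose part of degree $0$ is $y^0$. The vector $y^1$ trivializes $\psi|_{G_\infty}$ modulo the elements of valuation at least $w_0(\red\xi)$. So Lemma \ref{nontriv} gives $w_s(\xi)\leq w_s(\red\xi)\leq w_0(\red\xi)\leq B$. Applying (i) to $\xi-(\Phi-1)y^0$, we get $w_{[s,ps]}(y)\geq\min\{0,w_s(\xi)\}\geq w_s(\xi)-B$.
\end{proof}

We will need to recover constant terms from a derivative. Let $1/p<r<1$, let $h\neq0$ be an integer, and let $Y=(1+z)^{-h}y$ with $y$ analytic on $[r,pr]$. Write $C_s(Y)$ for the constant term of the Laurent expansion of $Y$ on the circle $s$. Put
\[
J(Y)=\begin{cases}C_{pr}(Y)=C_r(Y)&\text{if }h<0,\\ C_{pr}(Y)-C_r(Y)&\text{if }h>0.\end{cases}
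\]

\begin{lemma}\label{kernel}
Write $(1+z)^{h+1}\partial Y=\sum_{N\in\Z}Q_Nz^N$. Then $J(Y)=\sum_NJ_NQ_N$, for rational numbers $J_N$ which depend only on $h$ and $N$. They satisfy $v(J_N)\geq-\log_p(|h|+|N|)$. If $N\geq1$ and $\binom hN\neq0$, then $J_N=-1/\bigl(N\binom hN\bigr)$.
\end{lemma}

\begin{proof}
If $h<0$, then $Y=\sum a_mz^m$ vanishes at $z=-1$. Hence $J(Y)=-\sum_{m\neq0}(-1)^ma_m$, where $ma_m=\sum_N\binom{-h-1}{m-N}Q_N$. If $h>0$, let $\sum_{m=1}^ha_m(1+z)^{-m}$ be the polar part of $Y$. Then $J(Y)=\sum a_m$, and expanding $dY/dz$ at $z=-1$ gives $ma_m=\sum_N\pm\binom{N-1}{h-m}Q_N$. These formulas define the $J_N$ and give the bound.

For the last assertion take $y=\sum_{0\leq m<N}\binom hmz^m$. Then $J(Y)=1$ in both cases, and $(1+z)^{h+1}\partial Y=(1+z)\partial y-hzy=-N\binom hNz^N$.
\end{proof}

\section{Families of Kisin modules of rank two}

\subsection{The matrices of Frobenius}

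Let $E_+=E_{21}$ and $E_-=E_{12}$ be the off-diagonal matrix units. Put
\[
L(x)=1+xE_+,\quad U(x)=1+xE_-,\quad \Delta_j=\diag(p^{k_j},1),\quad T_j=\diag((u+p)^{k_j},1).
\]
For $\gamma_j\in\mathrm{GL}_2(\cO_E)$, consider the filtered $\varphi$-module with Frobenius matrices $P_j=W_j\Delta_j\gamma_j$, whose filtration line in $\D_j$ is spanned by the first column of $\gamma_j^{-1}$. The choice $\gamma_j=L(\alpha_j)$ gives $\D(\vec\alpha)$.

Define diagonal matrices $H_j$, as infinite products, by $H_j(0)=1$ and
\[
H_{j-1}=W_j\Delta_jT_j^{-1}\varphi(H_j)W_j^{-1}.
\]
Let $g_j$ be the first diagonal entry of $H_j$ divided by the second. Then
\begin{equation}\label{g}
g_{j-1}=\bigl((1+z)^{-k_j}\varphi(g_j)\bigr)^{\epsilon_j},\qquad g_j\in1+z\Z_p[[z]].
\end{equation}
Note that $\varphi(z)=p^{p-1}z^p$. So $\varphi(g_j)$ and the diagonal entries of $\varphi(H_j)$ are analytic and of absolute value $1$ on the disc $v(u)>1/p$. Matrices of the following shape appear in \cite{BL} for $f=1$ and in \cite{Guz1} for general $f$.

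\begin{lemma}\label{matrices}
On the disc $v(u)>1/p$, after shifting the numbering of the components by one, $\cM$ has a basis with Frobenius matrices
\[
A_j=W_jT_j\,\varphi(H_j^{-1}\gamma_jH_j).
\]
Here $H_j^{-1}E_\pm H_j=g_j^{\pm1}E_\pm$.
\end{lemma}

\begin{proof}
By Theorem \ref{theory}(ii), the columns of $M_j=\gamma_j^{-1}T_j^{-1}\varphi(H_j)W_j^{-1}$ form a basis of the component lying over $\D_j$. We have $M_j=P_j^{-1}H_{j-1}$. Therefore $M_j^{-1}P_{j+1}\varphi(M_{j+1})=M_j^{-1}\varphi(H_j)=A_j$.
\end{proof}

Given real numbers $\mu_j$, we grade matrices in component $j$ as follows. The monomial $u^m$ has degree $m$ in a diagonal entry, and $u^mE_\pm$ has degree $m\mp\mu_j$. Formula \eqref{ws} then defines $w_s$, and $w_s(XY)\geq w_s(X)+w_s(Y)$. The next lemma is a graded form of an approximation argument of Kedlaya \cite[\S6.1]{Ked}.

\begin{lemma}\label{descent}
Let $A_j^0\in\mathrm{GL}_2(\cO_E[u^{\pm1}])$, and put $\Phi_0(X)_{j-1}=A_j^0\varphi(X_j)(A_j^0)^{-1}$. Let $r\in(1/p,1)$ be rational. Assume the following.
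\begin{enumerate}
\item $\Phi_0$ maps each monomial of positive degree to a combination of monomials of strictly larger degree.
\item $\cM$ has a basis on $[r,pr]$ with matrices $(1+Y_{j-1})A_j^0$, where $w_r(Y)>0$.
\end{enumerate}
Then $V$ has a $G_\infty$-stable lattice whose reduction is given by the matrices $A_j^0\bmod\fm_E$.
\end{lemma}

\begin{proof}
Write a tuple of matrices on the circle $r$ as $X+Z$, where $X$ has degrees $>0$ and $Z$ has degrees $\leq0$. The degrees lie in finitely many cosets of $\Z$. By (1), $\Phi_0$ therefore raises $w_r(X)$ by at least a fixed positive amount. Consequently
\[
X+Z\longmapsto Y+\Phi_0(X)+Y\Phi_0(X)-XZ
\]
is a contraction of the ball $w_r\geq w_r(Y)$. Its fixed point satisfies
\[
(1+X)^{-1}(1+Y)(1+\Phi_0(X))=1+Z.
\]
The matrix $1+X$ is invertible on $[r,pr]$, since $w_s(X)>0$ for $s\geq r$. The coefficients of $Z$ lie in $\fm_E$, since $w_0(Z)\geq w_r(Z)>0$. Apply Lemma \ref{glue} to the matrices $(1+Z_{j-1})A_j^0$.
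\end{proof}

\subsection{Estimates for the coefficients}\label{coefficients}

For every $j$ we have
\begin{equation}\label{defect}
\log_pk\leq\delta+\frac{n_j}{10},\qquad v(n_j+d)\leq\delta+4+\frac{|d|}{10}\quad\text{if }n_j+d\neq0.
\end{equation}
The first inequality is the case $d=-n_j$ in the definition of $\delta$. For the second, recall that $n_j\leq k$. If $|d|\leq k$, then $v(n_j+d)\leq1+\log_pk$ and the definition of $\delta$ applies. If $|d|>k$, then $v(n_j+d)\leq\log_2(2|d|)\leq4+|d|/10$.

Fix $j$ with $\nu_{j+1}\geq0$, and write $h=h_j$ and $n=n_j$. Put $\beta_m=\binom h{n+m}/\binom hn$, with $\beta_m=0$ for $m<-n$. By \eqref{g},
\[
g_j^{\sgn\nu_j}=(1+z)^h\sum_{a\geq0}\pi_az^{pa},\qquad \pi_0=1,\quad v(\pi_a)\geq(p-1)a.
\]
Therefore
\begin{equation}\label{F}
F_j:=b_j^{-1}g_j^{\sgn\nu_j}=\sum_{m\geq-n}p^{-m}\tilde\beta_m\,u^{n+m},\qquad
\tilde\beta_m=\sum_{a\geq0}\pi_a\beta_{m-pa}.
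\end{equation}
Let $F_j^-$ and $F_j^+$ be the parts with $m\leq0$ and $m>0$.

\begin{lemma}\label{coeff}
\begin{enumerate}
\item[(i)] If $m>0$, then $v(\beta_m)\geq-\max_{1\leq d\leq m}v(n+d)$. If $-n\leq m<0$, then $v(\beta_m)\geq-\max_{1\leq x\leq|m|}v(h-n+x)$.
\item[(ii)] If $\beta_m\neq0$, then $|v(\beta_m)|\lesssim|m|/10$. In particular $v(b_j)\lesssim0$.
\item[(iii)] Give $u^a$ the degree $a-|\nu_j|$, and let $3/5\leq s\leq9/10$. Then $w_s(F_j^-)$ and $w_{ps}(F_j^+)$ are at least $-v(b_j)-|\nu_j|$. They are also $\gtrsim0$.
\end{enumerate}
\end{lemma}

\begin{proof}
A product of $m$ consecutive nonzero integers has valuation at least $v(m!)$. If $N$ is a factor of largest valuation, every other factor $N+d$ has valuation at most $v(d)$. So the product has valuation at most $v((m-1)!)+v(N)$. We apply these two bounds to the numerators and denominators of
\[
\beta_m=\prod_{d=1}^m\frac{h-n-d+1}{n+d}\quad(m>0),\qquad
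\beta_m=\prod_{x=1}^{|m|}\frac{n-x+1}{h-n+x}\quad(-n\leq m<0).
\]
This proves (i). It also shows that, if $\beta_m\neq0$, then $|v(\beta_m)|$ is at most the largest valuation of a factor. By \eqref{hn}, a factor $h-n+x$ divisible by $p$ has the form
\begin{equation}\label{factor}
h-n+x=-e_j\,p\,(n_{j+1}+d),\qquad\text{where } x=e_j(\kappa_{j+1}-pd).
\end{equation}
Here $|d|\leq1+|x|$. So \eqref{defect} gives the first assertion of (ii). The second is the case $m=-n$.

By \eqref{g}, the coefficient of $u^a$ in $b_jF_j$ has valuation at least $-a$. So each term of $b_jF_j$ has $w_1\geq-|\nu_j|$. This gives the first bound in (iii), since $s<1<ps$. For the second bound, (ii) implies $v(\tilde\beta_m)\gtrsim-|m|/10$. The degree of $u^{n+m}$ lies in $(m-1,m]$. Now use $s\leq9/10$ for $m\leq0$ and $ps\geq6/5$ for $m>0$.
\end{proof}

\section{Extensions of crystalline characters}\label{extensions}

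In this section the family is split. The matrices $W_jT_j$ define a lattice in each of the two summands of $V(\vec0)$, and we fix these lattices. Let $V_i$ be the member of the family with $\alpha_i=1$ and all other parameters zero. It is an extension of one summand by the other. So it defines a class $[V_i]\in H^1(G_\infty,E(\psi))$, where $\psi$ is a ratio of the two characters. Put
\[
\Lambda_i=\sup\{v(x):x\in E^\times,\ x^{-1}[V_i]\text{ comes from }H^1(G_\infty,\cO_E(\psi))\}.
\]

\begin{proposition}\label{linear}
If $\nu_i\geq0$, then $\Lambda_i+c_i\lesssim0$.
\end{proposition}

\begin{proof}
Normalize the signs by $\sigma_i=1$. Conjugation by $W_jT_j$ takes $E_{\sigma_j}$ to a unit multiple of $(u+p)^{-\sigma_jk_j}E_{\sigma_{j-1}}$. So $\psi$ corresponds to an operator $\Phi$ as in \S\ref{rankone}, with
\[
l_j=-\sigma_jk_j,\qquad \mu_j=\sigma_j\nu_j.
\]
We also use $\Phi'=(u+p)\Phi$. Its exponents $l_j+1$ are not all zero, because some $\sigma_j$ is $-1$. Its numbers $\mu_j'$ are $\mu_j-1/(p-1)$. A nonzero integer among the $\mu_j$ or $\mu_j'$ equals $\pm(n_j+d)$ with $|d|\leq2$. Hence $B\lesssim0$ for both operators, by \eqref{defect}. We put $r=3/5$, $r'=9/10$ and $\underline n=\min_jn_j$.

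\smallskip
\emph{Step 1. Horizontal sections.} Let $q\geq i$ be the least integer with $\sigma_{q+1}=1$. Then $q<i+f$. By \eqref{nu},
\begin{equation}\label{signs}
\nu_j<0\ \Longrightarrow\ \epsilon_j\nu_{j-1}<0.
\end{equation}
Thus $\sigma_j=\sgn\nu_j$ for $i\leq j\leq i^*$, and so $i^*\leq q$. Further, $\nu_j\geq0$ for $i^*<j\leq q$. Therefore $\mu_j\geq0$ for $i\leq j\leq i^*$, and $\mu_j\leq0$ for $i^*<j\leq q$.

By \eqref{g}, $\Phi(g_j^{\sigma_j})=\omega_jp^{l_j}g_{j-1}^{\sigma_{j-1}}$. For the integers $j$ with $i-1\leq j\leq q$, we may therefore define constant multiples $\Omega_j$ of $g_j^{\sigma_j}$, placed in component $j$, by
\[
\Omega_i=p^{c_i}g_i,\qquad \Omega_{j-1}=\Phi(\Omega_j).
\]
On the disc $v(u)>1/p$, the function $\Omega_j$ is $\Omega_j(0)(1+z)^{l_{j+1}}$ times an analytic function of absolute value $1$. It has a pole for $j=i-1$ and $j=q$, and a zero for the other $j$. Also $\Omega_{i^*}$ is a unit multiple of $F_{i^*}$.

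Put $\Theta_j=\mu_j-v(\Omega_j(0))$. Then $\Theta_{j-1}-\Theta_j=(p-1)\mu_j$. The signs of the $\mu_j$ give
\begin{equation}\label{Theta}
\Theta_{i^*}=\theta_i-c_i\geq v\binom{h_{i^*}}{n_{i^*}}\geq0,\qquad \Theta_j\geq\underline n\quad\text{for }j\neq i^*.
\end{equation}
For $i\leq j\leq q$, the number $-w_r(\Omega_{j-1})=-w_{pr}(\Omega_j)=\Theta_j+(pr-1)\mu_j$ lies between $\Theta_j$ and $\Theta_{j-1}$. Hence
\begin{equation}\label{edge}
w_r(\Omega_{j-1})\leq0.
\end{equation}

\smallskip
\emph{Step 2. A small representative of the class.} By Lemma \ref{matrices}, the extension $p^{c_i}[V_i]$ has matrices $(1+\xi_{j-1}E_{\sigma_{j-1}})W_jT_j$, where $\xi=\Omega_{i-1}$ is supported in component $i-1$. The change of basis $1+y_jE_{\sigma_j}$ adds $(\Phi-1)y$ to $\xi$, and it induces the identity on the submodule and on the quotient. We have
\[
\xi-(\Phi-1)(\Omega_i+\cdots+\Omega_{i^*-1}+\Omega_{i^*}^-)=\Omega_{i^*}^-+\Phi(\Omega_{i^*}^+).
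\]
On the circle $r'$ put
\begin{equation}\label{eta}
\eta=\red\bigl(\Omega_{i^*}^-+\Phi(\Omega_{i^*}^+)\bigr).
\end{equation}
Lemmas \ref{normal}(i) and \ref{coeff}(iii) give $w_0(\eta)\geq w_{r'}(\eta)\gtrsim0$. By Lemma \ref{glue}, $\eta$ represents $p^{c_i}[V_i]$ in $\cE^f/(\Phi-1)$.

Let $\Lambda\in v(E^\times)$ satisfy $0\leq\Lambda\leq\Lambda_i+c_i$. We have to prove that $\Lambda\lesssim0$. By Theorem \ref{theory}(i), $\eta=(\Phi-1)y'+\eta_1$ in $\cE^f$, with $w_0(\eta_1)\geq\Lambda$. By Lemma \ref{normal}(iii), $w_0(y')\gtrsim0$. Let $y^0$ be the part of $y'$ of degree $0$, and put $\eta'=\red(\eta-(\Phi-1)y^0)$. Then $w_{r'}(\eta')\gtrsim0$. Lemma \ref{normal}(ii) shows that $\eta'=\red\eta_1$, so $w_0(\eta')\geq\Lambda$. By concavity we obtain
\begin{equation}\label{almost}
\xi=(\Phi-1)y+\eta',\qquad w_r(\eta')\gtrsim\Lambda/3,
\end{equation}
for some $y\in\cA_{[r',pr']}$. The formula $y=\Phi(y)+\eta'-\xi$ continues $y$ analytically to $[r,r']$. So $y\in\cA_{[r,pr]}$, and \eqref{almost} holds on the circle $r$.

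\smallskip
\emph{Step 3. The connection.} Let $\lambda=\prod_{a\geq0}\varphi^a(1+z)$, and put
\[
\nabla(y)_j=\lambda\,g_j^{\sigma_j}\,\partial(g_j^{-\sigma_j}y_j).
\]
Up to sign this is Kisin's operator $N_\nabla$. It preserves $\cA_{[r,pr]}$, because $\lambda$ cancels the simple pole of $\partial g_j/g_j$. It lowers $w_r$ by at most $1$. Moreover $\nabla\xi=0$ and $\nabla\Phi=\Phi'\nabla$. So \eqref{almost} gives $(\Phi'-1)\nabla y=-\nabla\eta'$. For $s\leq pr$, the functions $w_s$ attached to $\Phi$ and $\Phi'$ differ by at most $2$. Lemma \ref{normal}(iii) for $\Phi'$ now gives
\begin{equation}\label{flat}
w_s(\nabla y)\gtrsim\Lambda/3\qquad\text{for }r\leq s\leq pr.
\end{equation}

\smallskip
\emph{Step 4. Constant terms.} For $i-1\leq j\leq q$ put $Y_j=y_j/\Omega_j$, and define $J(Y_j)$ using $h=l_{j+1}$. For $i\leq j\leq q$, divide component $j-1$ of \eqref{almost} by $\Omega_{j-1}$. We get
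\[
\varphi(Y_j)-Y_{j-1}+\eta'_{j-1}/\Omega_{j-1}=\begin{cases}1&\text{if }j=i,\\0&\text{if }i<j\leq q.\end{cases}
\]
Take constant terms on the circle $r$ and sum over $j$. By \eqref{edge},
\begin{equation}\label{sum}
v\Bigl(1+J(Y_{i-1})-\sum_{j=i}^qJ(Y_j)\Bigr)\gtrsim\Lambda/3.
\end{equation}
It remains to prove that $v(J(Y_j))\gtrsim\Lambda/3$ for each $j$. Then \eqref{sum} gives $0=v(1)\gtrsim\Lambda/3$, as required.

We have $\partial Y_j=\nabla(y)_j/(\lambda\Omega_j)$. Use \eqref{flat} with $s=4/5$ and $s=6/5$. In the notation of Lemma \ref{kernel}, this gives
\begin{equation}\label{QN}
v(Q_N)\gtrsim\frac\Lambda3+\Theta_j+\frac{|N-\mu_j|}5.
\end{equation}
Since $|h|+|N|\leq k(2+|N-\mu_j|)$, Lemma \ref{kernel} and \eqref{defect} give
\begin{equation}\label{JN}
v(J_N)\gtrsim-\frac{\underline n+|N-\mu_j|}{10}.
\end{equation}
For $j\neq i^*$, these two estimates and \eqref{Theta} show that $v(J_NQ_N)\gtrsim\Lambda/3$.

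Now let $j=i^*$. Then $h=h_j$, and $n=n_j$ is $\lfloor\mu_j\rfloor$. If $N\leq0$, or if $N>h>0$, then $|N-n|\geq\underline n$; in the second case this follows from \eqref{hn}. So \eqref{QN} and \eqref{JN} suffice again. For the remaining $N=n+m$, Lemmas \ref{kernel} and \ref{coeff}(ii), together with \eqref{defect}, give
\[
v(J_N)=-v(n+m)-v(\beta_m)-v\binom hn\gtrsim-\frac{|m|}5-v\binom hn.
\]
By \eqref{Theta} and \eqref{QN}, we have $v(J_NQ_N)\gtrsim\Lambda/3$ in this case too.
\end{proof}

\section{Reductions of crystalline representations}

\subsection{Proof of Theorem \ref{suff}}

We first move each parameter $\alpha_i$ with $\nu_i\geq0$ to the index $i^*$. By Lemma \ref{coeff}(ii), for large $C$ the hypothesis implies
\begin{equation}\label{enough}
v(\alpha_i)>k_{i+1}+\cdots+k_{i^*}.
\end{equation}
Suppose that $\gamma_{j-1}=\gamma'\,W_jU(x)W_j^{-1}$. Changing the basis of $\D_{j-1}$ by $W_jU(-x)W_j^{-1}$ replaces $\gamma_{j-1}$ by $\gamma'$ and $\gamma_j$ by $U(p^{-k_j}x)\gamma_j$. The first column of $\gamma_j^{-1}$ is unchanged.

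If $i^*>i$, then \eqref{signs} gives $\epsilon_{i+1}=-1$ and $\epsilon_j=1$ for $i+1<j\leq i^*$. Starting from $\gamma_i=L(\alpha_i)$, we can therefore make this change for $j=i+1,\dots,i^*$ in turn. After each step we use the identity
\[
U(x)L(\alpha)=\begin{pmatrix}1+x\alpha&0\\ \alpha&(1+x\alpha)^{-1}\end{pmatrix}U\Bigl(\frac x{1+x\alpha}\Bigr).
\]
By \eqref{enough}, every $x$ which occurs lies in $\fm_E$. Write $E_{(j)}=E_{\sgn\nu_j}$. In the end
\[
\gamma_j=\gamma_j'(1+x_jE_{(j)}).
\]
Here $\gamma_j'$ is lower triangular and congruent to $1$ modulo $\fm_E$, and $\gamma_j'=1$ unless $\nu_j<0$. The scalar $x_j$ is zero unless $j=i^*$ for some $i$. In that case $v(x_j)=v(\alpha_i)-k_{i+1}-\cdots-k_{i^*}$, so that
\begin{equation}\label{x}
v(x_j)-|\nu_j|=v(\alpha_i)-\theta_i,\qquad v(x_jb_j)=v(\alpha_i)-c_i.
\end{equation}

We apply Lemma \ref{descent} with $r=3/5$, $\mu_j=\nu_j$ and $A_j^0=W_j\diag(u^{k_j},1)$. By \eqref{nu}, $\Phi_0$ multiplies degrees by $p$. Put $\Gamma_j=H_j^{-1}\gamma_j'H_j$. Put $X_j^\pm=x_jb_jF_j^\pm E_{(j)}$, which is understood to be zero if $x_j=0$. Then
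\[
H_j^{-1}\gamma_jH_j=\Gamma_j(1+X_j^+)(1+X_j^-).
\]
We have $w_{pr}(\Gamma_j-1)>0$ by \eqref{g}. For large $C$, Lemma \ref{coeff}(iii) and \eqref{x} give $w_{pr}(X_j^+)>0$ and $w_r(X_j^-)>0$. After the polynomial change of basis $1-X_j^-$, the matrices of $\cM$ are
\[
(1+X_{j-1}^-)\cdot W_j\diag\bigl((1+p/u)^{k_j},1\bigr)W_j^{-1}\cdot\Phi_0\bigl(\Gamma_j(1+X_j^+)\bigr)\cdot A_j^0.
\]
Each of the first three factors differs from $1$ by a matrix with $w_r>0$. So Lemma \ref{descent} applies. The matrices $A_j^0$ do not depend on $\vec\alpha$, and the theorem follows.\qed

\begin{remark}
The proof of the bound $\theta_j$ uses only the two parts $b_jF_j^\pm$ of $g_j^{\sgn\nu_j}$. That bound therefore remains valid when some weights are zero, as is allowed in \cite{Dou}.
\end{remark}

\subsection{Proof of Theorem \ref{nec}}

We begin with (ii), where we may assume $\alpha_i\alpha_{i'}\neq0$. Let $\rho$ be as in Proposition \ref{schwarz}, and put $T=\mathrm{Tr}\,\rho$. Choose $g_0$ as in Lemma \ref{nontriv}, for the character $\psi$ of \S\ref{extensions}. Lift generators of the two lattices in $V(\vec0)$ to a basis in which $\rho(g_0)=\diag(\lambda_1,\lambda_2)$.

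The class of the first-order deformation $\rho\bmod t^2$ is linear in $\vec\alpha$. Since $\sigma_i\neq\sigma_{i'}$, its two off-diagonal components are $\alpha_i[V_i]$ and $\alpha_{i'}[V_{i'}]$. They are represented, up to the unit-valued diagonal characters, by the coefficients of $t$ in the entries $\rho_{12}$ and $\rho_{21}$. For $g,g'\in G_\infty$, direct computation gives
\begin{multline*}
T(g_0gg_0g')-T(g_0^2gg')+\lambda_2\bigl(T(g_0gg')-T(gg_0g')\bigr)\\
=-(\lambda_1-\lambda_2)^2\rho_{12}(g)\rho_{21}(g').
\end{multline*}
Both differences of traces are divisible by $t^2$. By Proposition \ref{schwarz}, the coefficient of $t^2$ on the left is therefore integral. The constant term of $\lambda_1-\lambda_2$ has valuation at most $B$. Choosing $g$ and $g'$ to minimize the valuations of the two cocycles, we obtain
\begin{equation}\label{trace}
v(\alpha_i)+\Lambda_i+v(\alpha_{i'})+\Lambda_{i'}\geq-2B.
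\end{equation}
Since $B\lesssim0$, part (ii) follows from Proposition \ref{linear}.

In (i), the upper bound for $c_i^{\mathrm{opt}}$ follows from Theorem \ref{suff}, since $c_i\gtrsim0$. The lower bound is trivial if $\nu_i<0$. Otherwise, let $\vec\alpha$ be supported at $i$, with $v(\alpha_i)>c_i^{\mathrm{opt}}$. Restriction to $G_{K_{2f}}$ repeats all the data twice. It gives a split family with the same $\nu_j$, $c_j$ and $\delta$, and with $\sigma_{i+f}=-\sigma_i$. Part (ii) with $i'=i+f$ gives $v(\alpha_i)\geq c_i-C(1+\delta)$.\qed

\subsection{Proof of Theorem \ref{exact}}

Here $j^*=j$ and $c_j=-v(b_j)$ for all $j$, and $1\leq\kappa_j\leq p-3$. Fix $j$ and use the notation of \S\ref{coefficients}. Put
\[
R(m)=\frac m2\quad(m\leq0),\qquad R(m)=m-\frac{pm-\kappa_j}2\quad(m>0).
\]
For $m>0$, the function $R$ is negative and decreasing.

We claim that $v(\beta_m)>R(m)$ for $m\neq0$. For $m>0$ this follows from Lemma \ref{coeff}(i) and \eqref{nr}. For $m<0$ it suffices to show that $v(h-n+x)<x/2$ for $1\leq x\leq n$. We may assume that $p$ divides $h-n+x$, and write this number as in \eqref{factor}. If $\epsilon_{j+1}=-1$, then $d\geq1$. If $\epsilon_{j+1}=1$, then $d\leq0$, and $d>-n_{j+1}$ because $h-n+x<0$. In both cases \eqref{nr} gives $1+v(n_{j+1}+d)<x/2$. This proves the claim. The case $m=-n$ shows that $c_j\geq0$.

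For $a\geq1$ we have $(p-1)a+R(m-pa)>R(m)$. By \eqref{F}, it follows that $v(\tilde\beta_0-1)>0$ and that $v(\tilde\beta_m)>R(m)$ for $m\neq0$. Equivalently, the two series
\[
f_j^-=a_j(u^{-n_j}F_j^--1),\qquad f_j^+=a_ju^{-\kappa_j}\varphi(u^{-n_j}F_j^+)
\]
have positive Gauss valuation on the circle $1/2$.

In Lemma \ref{matrices} we have $A_j=W_jT_jL(a_j\varphi(F_j))$. Change the basis by $\diag(1,u^{n_j})L(-f_j^-)$. The new matrices are
\[
L(f_{j-1}^-)\cdot W_j\diag\bigl((1+p/u)^{k_j},1\bigr)L(f_j^+)W_j^{-1}\cdot A_j^0,\qquad
A_j^0=u^{m_j}W_j\begin{pmatrix}u^{\kappa_j}&0\\a_j&1\end{pmatrix}.
\]
Here $m_j=pn_j-n_{j-1}$ if $\epsilon_j=1$, and $m_j=pn_j$ otherwise. We apply Lemma \ref{descent} with $r=1/2$ and $\mu_j=0$. Its first hypothesis holds because $px-\kappa_j>x$ for $x\geq1$. Thus $\Vb_{\vec k}(\vec\alpha)$ is given by the semisimplification of the module $M(\vec a)$ over $k_E((u))^f$ with matrices
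\[
\bar A_j=\bar W_j\begin{pmatrix}u^{\kappa_j}&0\\ \bar a_j&1\end{pmatrix},
\]
twisted by the character $\chi$ which the scalars $u^{m_j}$ define.

For the weights $\vec\kappa$, the solution of \eqref{nu} is $\nu_j-n_j\in[0,1)$. These weights are non-resonant, since $v(d)+d<(pd-\kappa_j)/2$ for $d\geq1$. The same argument shows that $\Vb_{\vec\kappa}(\vec a)$ is given by $M(\vec a)$, with no twist. This proves (i).

Part (iii) is now a computation of Fontaine--Laffaille type \cite{FL}. Let $\mathbf e_1,\mathbf e_2$ be the standard basis. We have $M(\vec0)=M_+\oplus M_-$, where component $j$ of $M_\sigma$ is spanned by $\mathbf e_1$ if $\sigma_j=\sigma$ and by $\mathbf e_2$ otherwise. If $\bar a_j=0$ whenever $\sigma_j=\sigma$, then $M_\sigma$ is a submodule of $M(\vec a)$ with quotient $M_{-\sigma}$.

Conversely, suppose that $M(\vec a)$ has semisimplification $M(\vec0)$. Then some $M_\sigma$ embeds in $M(\vec a)$. Write the images of its basis vectors as $u^{o_j}x_j$, with $x_j\in k_E[[u]]^2$ and $x_j(0)\neq0$. We have $\varphi(x_j)\equiv x_j(0)\bmod u^p$. If $x_j(0)$ is proportional to $(1,-\bar a_j)^{\mathrm t}$, the lowest term of $\bar A_j\varphi(x_j)$ is a multiple of $u^{\kappa_j}\bar W_j\mathbf e_1$. Otherwise it is a multiple of $\bar W_j\mathbf e_2$. Comparing orders gives $|po_j-o_{j-1}|\leq\kappa_j\leq p-3$, so all $o_j$ vanish. The first case therefore occurs exactly when $\sigma_j=\sigma$. It follows that $x_{j-1}(0)$ lies in $M_\sigma$ for every $j$. So when $\sigma_j=\sigma$, the vector $\mathbf e_1$ is proportional to $(1,-\bar a_j)^{\mathrm t}$, and $\bar a_j=0$. This proves (iii).

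In (ii), sufficiency holds because $M(\vec a)=M(\vec0)$. For necessity, restrict to $G_{K_{2f}}$ and apply (iii), using $\sigma_{j+f}=-\sigma_j$.\qed

\begin{example}
Let $f=2$ and $(\epsilon_0,\epsilon_1)=(-1,1)$. This includes the family of type $(1,2)$ in \cite{Dou}. Then
\begin{equation}\label{f2}
\nu_0=\frac{pk_0-k_1}{p^2+1},\qquad \nu_1=\frac{pk_1+k_0}{p^2+1}.
\end{equation}
Take $p=7$ and $k_0=k_1=978$. We find $(n_0,n_1)=(117,156)$ and $\kappa_0=\kappa_1=3$, and the weights are non-resonant. The coefficients $\binom{-978}{117}$ and $\binom{978}{156}$ have valuations $3$ and $0$. So the optimal conditions are $v(\alpha_0)>114$ and $v(\alpha_1)>156$. The bound of \cite{Dou} is $162$ for both parameters. Since $156>978/7$, neither $k/(p+1)$ nor $k/p$ is a valid bound for $f=2$, even in parallel weight.
\end{example}

\subsection{Resonant weights}

\begin{proposition}\label{counter}
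Let $p=7$, $f=2$ and $(\epsilon_0,\epsilon_1)=(-1,1)$. For $M\geq3$, let $k_0=8\cdot7^M-25$ and $k_1=6\cdot7^M+7$. Then $M\leq\delta<M+2$ and $c_0^{\mathrm{opt}}\geq c_0+M-2$.
\end{proposition}

\begin{proof}
By \eqref{f2}, $\nu_0=n_0+9/25$ and $\nu_1=n_1+12/25$, with $n_0=7^M-4$ and $n_1=7^M$. The bounds on $\delta$ follow.

We estimate the coefficients of $F_0$. Here $n\equiv3\bmod7$ and $h-n=-7^{M+1}-3$. So $\beta_0,\beta_{-1},\beta_{-2}$ are units and $v(\beta_{-3})=-M-1$. Lemma \ref{coeff}(i) gives $v(\beta_m)\geq-M-1$ for $m\leq0$, and $v(\beta_m)\geq-M-m$ for $m\geq1$. By \eqref{F}, the coefficient of $u^{n-3}$ in $F_0^-$ has valuation $2-M$, and all the other coefficients of $F_0^-$ have larger valuation. Moreover
\[
w_{63/10}(F_0^+)\geq\min_{m\geq1}\Bigl(-M-2m+\frac{63}{10}\Bigl(m-\frac9{25}\Bigr)\Bigr)>2-M.
\]

Now restrict to $G_{K_4}$. By Lemma \ref{normal}(i) and (ii), the series \eqref{eta} has $w_0(\eta)=2-M$, both for $i=0$ and for $i=2$. The $\nu_j$ are not integers, so $B=0$ and there are no monomials of degree $0$. Hence $\red$ depends only on the class modulo $\Phi-1$, and it selects a representative with the largest $w_0$. Therefore $\Lambda_0=\Lambda_2=2-M-c_0$. The proposition follows from \eqref{trace}.
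\end{proof}

\begin{remark}\label{density}
We justify the densities stated in the introduction. Put $Q=p^f-\prod\epsilon_j$. Then $Q\nu_j$ is an integral linear form in the weights, in which $k_{j+1}$ has coefficient $\pm1$. Let $\vec k$ run over $[1,X]^f$ with $X\to\infty$. The fractional part of $\nu_j$ is equidistributed in $Q^{-1}\Z/\Z$. The integer $n_j$ lies in a given class modulo $p^a$ for a proportion $O(p^{-a}+Q/X)$ of the weights. Only $O(\log X)$ values of $d$ matter in the definition of $\delta$ and in \eqref{nr}. Summing over them shows that the weights with $\delta\geq x$ have upper density $O(fp^{-x})$.

Next, $\nu_j<0$ forces $k_j<X/(p-1)$. When $\nu_j\geq0$, the integer $\kappa_j$ is within $1$ of $p(\nu_j-n_j)$. If $3\leq\kappa_j\leq p-3$, a failure of \eqref{nr} forces $v(n_j+d)\geq\max\{1,|d|\}$. Hence the weights which fail Definition \ref{nonres} have upper density $O(f/p)$.
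\end{remark}

\end{document}
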